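\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}

\title{The range of validity of Talagrand's inequality\\ for equations with multiplicative fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Talagrand's $T_2$ inequality for the scalar equation $dX=b(X)\,dt+\sigma(X)\,dB$, where $b$ is confining, $\sigma$ is uniformly elliptic and $B$ is a fractional Brownian motion with Hurst parameter $H$. For $H>1/2$, Saussereau proved the inequality on path space when $b'\sigma-\sigma'b$ is bounded above. For a general family of oscillating coefficients, we show that this condition is necessary and sufficient for $T_2$ to hold uniformly in the initial point, and also for the stationary law to satisfy $T_2$. For every non-constant periodic $\sigma$, the best constant on $[0,T]$ is at least $T^{2-o(1)}$, and the stationary law violates even the Poincar\'e inequality. For $H\le1/2$, by contrast, the stationary law always satisfies $T_2$.
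\end{abstract}

\section{Introduction}

Let $B=(B_t)_{t\in\R}$ be a fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$, that is, a continuous centered Gaussian process with $B_0=0$ and $\E|B_t-B_s|^2=|t-s|^{2H}$. Its disjoint increments are positively correlated if $H>1/2$ and negatively correlated if $H<1/2$. Our object is the scalar equation
\begin{equation}\label{sde}
X_t=x+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dB_s,
\end{equation}
where $\sigma$ lies between two positive constants and $b$ pulls the solution towards the origin. We interpret it through the Lamperti transform. This gives the Young solution for $H>1/2$ and the Stratonovich solution for $H=1/2$.

The ergodic theory of such equations goes back to Hairer \cite{H} and Hairer and Ohashi \cite{HO}. For additive noise, Gaussian bounds on the stationary density are proved in \cite{LPS}. We ask whether the solution keeps the dimension-free concentration of the Gaussian noise, uniformly in the initial point and over long times.

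Transportation inequalities make this question precise. For probability measures $\mu,\nu$ on a metric space $(E,d)$, let $W_p(\mu,\nu)$ be the infimum of $(\E\, d(\xi,\xi')^p)^{1/p}$ over all pairs with $\xi\sim\mu$ and $\xi'\sim\nu$. Let $\mathbf H(\nu|\mu)$ be the relative entropy. One writes $\mu\in T_p(C)$ if
\[
W_p(\mu,\nu)^2\le 2C\,\mathbf H(\nu|\mu)\qquad\text{for all }\nu .
\]
The property $T_1$ amounts to a Gaussian tail \cite{DGW}. The property $T_2$ holds for Gaussian measures \cite{T,FU}, is equivalent to dimension-free Gaussian concentration \cite{G09}, and implies the Poincar\'e inequality \cite{OV}.

For Brownian equations with Lipschitz coefficients and bounded $\sigma$, $T_2$ holds on path space with a constant that does not depend on $x$ \cite{U}. If the equation is dissipative, the constant for the $L^2$ metric does not depend on the horizon $T$ either \cite{DGW}. For $H>1/2$, Saussereau \cite[Theorem 4]{S} proved $T_2$ for \eqref{sde} under the condition
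\begin{equation}\tag{S}
\sup_{x\in\R}\,\bigl(b'(x)\sigma(x)-\sigma'(x)b(x)\bigr)<\infty .
\end{equation}
His constants are independent of $x$, and are of order $T^{2H-1}$ when the supremum is negative. Later, Riedel \cite{R} obtained $T_{2-\eps}$ inequalities for multidimensional multiplicative noise, and Gasteratos and Jacquier \cite{GJ} obtained inequalities with modified costs for nonlinear Gaussian functionals. Varvenne \cite{V} proved large-time concentration for additive noise and contractive drift. Bayraktar and Lim \cite{BL} proved an adapted $T_2$ inequality for \eqref{sde} with bounded drift, in a setting where (S) is automatic.

For a confining drift, (S) is a severe restriction. It excludes
\begin{equation}\label{ex}
dX_t=-X_t\,dt+(1+\delta\sin X_t)\,dB_t,\qquad 0<\delta<1,
\end{equation}
however small $\delta$ is. The Brownian theory needs no such condition, so one might expect that a better proof would remove it.

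We show that it cannot be removed when $H>1/2$. For \eqref{ex}, the best $T_2$ constant on any time interval is unbounded in $x$. For fixed $x$ it is at least $T^{2-o(1)}$. The stationary law has Gaussian tails but no dimension-free concentration of any kind. In a family of coefficients that contains \eqref{ex} and arbitrarily slow oscillations, (S) is the exact criterion. For $H\le 1/2$ we prove that the stationary law satisfies $T_2$ without (S). The transition therefore occurs exactly at the Brownian exponent, and it is the smoother noises that lose the inequality.

The mechanism is as follows. To reach a high level $R$, the noise needs a slope of order $R$. For $H>1/2$ this slope persists for a while, and the solution follows an autonomous ordinary differential equation. A region where $b/\sigma$ increases steeply is then crossed quickly and in one direction only. It carries far less mass than the region beyond it, and such a gap is incompatible with $T_2$. That correlated noise can reshape a stationary law is a classical observation in physics \cite{KHL}. Our main task is to prove that the noise is nearly affine, on the relevant time scale, under a conditioning of probability $e^{-O(R^2)}$. We do this by resampling its past one scale at a time. For $H\le1/2$, the sign of the correlations combines with the monotonicity of the flow to rule out gaps.

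Section \ref{main} states the results, and Section \ref{appli} derives the criterion and the consequences for concentration. Section \ref{det} contains the pathwise estimates, and Section \ref{proofs} the proofs. Section \ref{gap} gives two general lower bounds on $T_2$ constants. The Gaussian facts that we use are in the Appendix.

\section{Main results}\label{main}

We construct $B$ from a two-sided Brownian motion $W$ by the Mandelbrot--Van Ness formula
\begin{equation}\label{mvn}
B_t-B_s=c_H\int_\R\bigl[(t-r)_+^{H-1/2}-(s-r)_+^{H-1/2}\bigr]\,dW_r .
\end{equation}
The following assumptions are in force throughout.
\begin{itemize}
\item[(A1)] $b$ is $C^1$, $b'$ is bounded, and $b(x)\sgn x\le\lambda_0-\lambda|x|$ for some $\lambda_0,\lambda>0$.
\item[(A2)] $\sigma$ is $C^1$, $\sigma'$ is bounded, and $0<\sigma_1\le\sigma\le\sigma_2$.
\end{itemize}
Put $F(x)=\int_0^x dz/\sigma(z)$ and $g=(b/\sigma)\circ F^{-1}$. The solution of \eqref{sde} is $X=F^{-1}(Y)$, where
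\begin{equation}\label{lam}
dY_t=g(Y_t)\,dt+dB_t,\qquad Y_0=y_0:=F(x).
\end{equation}
The letters $c,C$ denote positive constants that may change from line to line. We have
\begin{equation}\label{gg}
g'\circ F=b'-b\sigma'/\sigma,\qquad |g(y)|+|g'(y)|\le C(1+|y|),\qquad g(y)\sgn y\le C-c|y| .
\end{equation}
In particular, (S) says that $g'$ is bounded above.

Let $\Lambda(\mu)\in[0,\infty]$ be the best $T_2$ constant of $\mu$. On $C([0,T])$ we use the metrics
\[
d_\infty(\gamma,\gamma')=\max_{[0,T]}|\gamma-\gamma'|,\qquad d_2(\gamma,\gamma')=\Bigl(\int_0^T|\gamma_t-\gamma'_t|^2dt\Bigr)^{1/2}.
\]
For $d\in\{d_2,d_\infty\}$, we write $\Lambda_d(T,x)$ for the best constant of the law of $(X_t)_{0\le t\le T}$.

The next condition says that $\sigma$ keeps oscillating, on a scale that is small compared with the distance to the origin.
\begin{itemize}
\item[(O)] There are $\kappa>0$, $R_n\to\infty$ and $\ell_n=o(R_n)$ such that every interval of length $\ell_n$ in $[R_n,2R_n]$ contains an interval of length $\kappa\ell_n$ on which $\sigma'\ge\kappa/\ell_n$.
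\end{itemize}
Since $\sigma'$ is bounded, $\ell_n\ge c$. A non-constant periodic $\sigma$ satisfies (O) with $\ell_n$ constant and any sequence $R_n\to\infty$. For $H>1/2$ we set $\theta=(2H-1)/4$.

\begin{theo}\label{t1}
Let $H>1/2$ and assume {\rm(O)}. For every $T>0$ and $d\in\{d_2,d_\infty\}$, and all large $n$,
\[
\Lambda_d(T,R_n)\ge\exp\bigl(c\,(R_n/\ell_n)^\theta\bigr).
\]
In particular, $\sup_x\Lambda_d(T,x)=\infty$.
\end{theo}

Fixing the initial point does not restore the order $T^{2H-1}$.

\begin{theo}\label{t2}
Let $H>1/2$ and let $\sigma$ be periodic and non-constant. For every $x\in\R$ and $d\in\{d_2,d_\infty\}$, and all large $T$,
\[
\Lambda_d(T,x)\ge T^2(\log T)^{-9/\theta}.
\]
\end{theo}

If $b=0$, then $X=F^{-1}(y_0+B)$, and the Gaussian inequality gives $\Lambda_{d_\infty}(T,x)\le\sigma_2^2T^{2H}$. Thus adding the contractive drift $-x$ makes the constant larger by a power of $T$.

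As $t\to\infty$, the law of $X_t$ converges to a stationary law $\pi$ that does not depend on $x$ (Lemma \ref{stat}). The last two theorems concern this law.

\begin{theo}\label{t3}
Let $H>1/2$.
\begin{itemize}
\item[\rm(a)] Under {\rm(S)}, $\pi$ satisfies $T_2$.
\item[\rm(b)] Under {\rm(O)}, $\pi$ does not satisfy $T_2$. If moreover $\ell_n\le R_n^{1-\delta}$ for some $\delta>0$ and all large $n$, then $\pi$ does not satisfy the Poincar\'e inequality.
\end{itemize}
\end{theo}

\begin{theo}\label{t4}
Let $0<H\le1/2$. Then $\pi$ satisfies $T_2$.
\end{theo}

Neither positive statement requires the drift to be contractive. Two questions remain open. For periodic $\sigma$ and $H>1/2$, we do not decide whether $\Lambda_d(T,x)$ is finite when both $T$ and $x$ are fixed. We also do not prove a path-space version of Theorem \ref{t4} for $H<1/2$.

\section{An exact criterion and large-time concentration}\label{appli}

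\subsection*{Oscillating coefficients}
Let $\sigma=s\circ\phi$, where $s$ is positive, periodic, non-constant and $C^1$. Assume that $\phi$ is odd and $C^1$, that $\phi'$ is positive and bounded, and that $\phi'(x)\le C\phi'(x')$ whenever $x,x'\in[R,2R]$ and $R\ge1$.

\begin{coro}\label{crit}
For such $\sigma$, any $b$ satisfying {\rm(A1)}, $H>1/2$, $T>0$ and $d\in\{d_2,d_\infty\}$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $x\phi'(x)$ is bounded;
\item[\rm(ii)] condition {\rm(S)} holds;
\item[\rm(iii)] $\sup_x\Lambda_d(T,x)<\infty$;
\item[\rm(iv)] $\pi$ satisfies $T_2$.
\end{itemize}
\end{coro}

\begin{proof}
Under (i), $b\sigma'$ is bounded, which gives (ii). In turn, (ii) implies (iii) by \cite[Theorem 4]{S}, and (iv) by Theorem \ref{t3}(a).

If (i) fails, choose $R_n\to\infty$ with $R_n\phi'(R_n)\to\infty$, and put $\ell_n=C/\phi'(R_n)$ with $C$ large. The image under $\phi$ of an interval of length $\ell_n$ in $[R_n,2R_n]$ covers two periods of $s$. It therefore contains an interval of fixed length on which $s'\ge c$. Hence (O) holds, and Theorems \ref{t1} and \ref{t3}(b) exclude (iii) and (iv).
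\end{proof}

For example, the inequalities hold if $\phi(x)=\log x$ for large $x$. They fail if $\phi(x)=\log x\,\log\log x$ for large $x$.

\subsection*{Independent copies in equilibrium}
Let $\xi_1,\xi_2,\dots$ be independent, with the stationary law of \eqref{ex}. Let $\Phi=\Phi(\xi_1,\dots,\xi_N)$ be $1$-Lipschitz for the Euclidean norm. If $H\le1/2$, Theorem \ref{t4} and tensorization give
\[
\PP(\Phi-\E\Phi>r)\le\exp\bigl(-r^2/(2\Lambda(\pi))\bigr)\qquad\text{for all }N\ge1,\ r>0 .
\]
On the other hand, any non-trivial dimension-free concentration bound implies the Poincar\'e inequality \cite{GRS}. If $H>1/2$, Theorem \ref{t3}(b) therefore gives
\[
\sup_{N,\Phi}\ \PP\bigl(\Phi>\operatorname{median}(\Phi)+r\bigr)=1/2\qquad\text{for every }r>0 .
\]
In both cases $\pi$ has a Gaussian tail and satisfies $T_1$.

Coordinate projections are $1$-Lipschitz, so our lower bounds pass to any system that has \eqref{ex} as one coordinate. Consequently the multidimensional inequality \cite[Theorem 3]{S}, for additive noise and contractive drift, is destroyed by arbitrarily small smooth state-dependent perturbations of the diffusion matrix.

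\section{Deterministic differential equations driven by continuous functions}\label{det}

In this section $\omega:\R\to\R$ is continuous and $y$ solves $dy=g(y)\,dt+d\omega$. Only the increments of $\omega$ matter. Put
\[
\|\omega\|_t=\sup_{k\ge0}\,(1+k)^{-1}\osc(\omega;[t-k-1,t-k]).
\]
Suppose that $\tilde y$ is driven by $\omega+h$, with $h$ absolutely continuous. Then $\Delta=\tilde y-y$ satisfies
\begin{equation}\label{var}
\Delta_t=e^{\int_s^tk}\Delta_s+\int_s^te^{\int_u^tk}\,h'_u\,du,\qquad k_u=\int_0^1g'(y_u+r\Delta_u)\,dr .
\end{equation}
In particular, solutions are monotone in the initial value and in $h'$.

\begin{lemm}\label{apriori}
{\rm(a)} If $y$ is a solution on $[s,t]$ and $\max(s,t-1)\le u\le t$, then
\[
|y_u|\le e^{-c(u-s)}|y_s|+C(1+\|\omega\|_t).
\]
{\rm(b)} If $0\le t-s\le1$, $h$ is smooth and non-decreasing, and $\tilde y$ is driven by $\omega+h$, then
\[
\tilde y_t\ge \tilde y_s+c(h_t-h_s)-C(t-s)(1+|\tilde y_s|)-C\osc(\omega;[s,t]).
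\]
{\rm(c)} If $\|\omega\|_0<\infty$, the solutions started from $\pm s^2$ at time $s$ converge, as $s\to-\infty$, to solutions $y^\pm(\omega)$ on $\R$. They satisfy $\max_{[t-1,t]}|y^\pm|\le C(1+\|\omega\|_t)$.
\end{lemm}

\begin{proof}
(a) Take an interval $[s',u]$ of length at most one, on which $\omega$ has oscillation $n$. By \eqref{gg}, the function $v=y-(\omega-\omega_{s'})$ satisfies $|v|'\le C+cn-c|v|$ whenever $|v|>n$. Thus $|y_u|\le e^{-c(u-s')}|y_{s'}|+C(1+n)$. Now iterate along the grid $t-k$.

(b) Write $g(\tilde y_u)=k_u\tilde y_u+e_u$ with $|k_u|,|e_u|\le C$. Then $v=\tilde y-\tilde y_s-(\omega-\omega_s)$ solves
\[
v'=kv+k(\tilde y_s+\omega-\omega_s)+e+h',\qquad v_s=0,
\]
and variation of constants gives the bound.

(c) By (a), every solution on $\R$ with polynomial growth at $-\infty$ obeys the stated bound. Since $\|\omega\|_s=O(|s|)$, all these solutions lie between $-s^2$ and $s^2$ at time $s$, for $-s$ large. By (a) and compactness, the solutions started from $s^2$ have subsequential limits. Each limit has polynomial growth and dominates every solution of polynomial growth, so the limit is unique. The case of $-s^2$ is symmetric.
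\end{proof}

We next consider a region where $g$ increases steeply. Let $w,A>0$, let $a_k=a_0+kw$, and suppose that
\begin{equation}\label{band}
g'\ge A\quad\text{on }[a_0,a_9].
\end{equation}
We call $\omega$ \emph{nearly affine} on an interval $I$ if it is within $w/10$ of an affine function on $I$.

\begin{prop}\label{valve}
Let $y$ be a solution on an interval $I$ on which $\omega$ is nearly affine. Let $s<t$ be points of $I$, with $y_t\in[a_1,a_2]$.
\begin{itemize}
\item[\rm(a)] If $y_s<a_0$, then $y\ge a_3$ on $I\cap[t+6/A,\infty)$.
\item[\rm(b)] If $y_s>a_4$, then $y\ge a_3$ on $I\cap(-\infty,s]$.
\end{itemize}
In either case, $y$ spends a time at most $6/A$ in $[a_1,a_2]$ during $I$.
\end{prop}

\begin{proof}
An affine change of the space variable preserves \eqref{band}, so we may take $a_0=0$ and $w=1$. Write $\omega_u=Uu+\text{const}+e_u$ with $|e|\le0.1$, and put $z=y-e$. Then $z'=g(y)+U$.

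In case (a), $z$ has to pass the level $0.2$ upwards, so $U\ge-g(0.3)$. It follows that $z'\ge g(0.7)-g(0.3)\ge0.4A$ at all times of $I$ at which $z\in[0.8,3.2]$. This interval is therefore crossed at most once, upwards, in a time at most $6/A$. Since $z_t\ge0.9$, the claims follow.

In case (b), $z$ has to pass $3.8$ downwards, so $U\le-g(3.7)$. Hence $z'\le-0.4A$ whenever $z\in[0.8,3.2]$. In particular $z$ cannot pass $3.2$ upwards, so $z>3.2$ before time $s$. The time bound follows as before.
\end{proof}

The remaining possibility is that $y$ lingers in $[a_0,a_4]$. This behavior is very unstable.

\begin{lemm}\label{push}
Suppose that $y\in[a_0,a_4]$ on $[t,t+3\tau]$. Let $h$ be smooth and non-decreasing, with $h_{t+\tau}-h_t\ge5we^{-A\tau}$. If $\tilde y$ is driven by $\omega+h$ and $\tilde y_t=y_t$, then $\tilde y\ge a_5$ on $[t+2\tau,t+3\tau]$.
\end{lemm}

\begin{proof}
We have $\Delta=\tilde y-y\ge0$, and $\Delta'\ge A\Delta+h'$ whenever $\Delta\le5w$. So $\Delta$ reaches $5w$ by time $t+2\tau$, and cannot fall below this value before time $t+3\tau$.
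\end{proof}

\section{Proofs of the main results}\label{proofs}

Both $F$ and $F^{-1}$ are Lipschitz. The $T_2$ and Poincar\'e constants of $X$ and $Y$ therefore agree up to a factor in $[\sigma_1^2,\sigma_2^2]$, and we work with $Y$.

\subsection{Preliminaries}

Fix a smooth non-decreasing function $\psi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\bar Y=y^+(B)$. This process is stationary, and $\bar Y_t$ depends only on the increments of $B$ before time $t$. The construction by extremal solutions is standard for order-preserving systems \cite{AC}.

\begin{lemm}\label{stat}
Let $H\in(0,1)$.
\begin{itemize}
\item[\rm(a)] For every $y_0$, $Y_t$ converges in law to $\bar Y_0$ as $t\to\infty$.
\item[\rm(b)] For $r\ge0$ and $0<\eta\le1$,
\begin{gather}
\PP(Y_\eta\ge y_0+r)\ge\exp\bigl(-C\eta^{-2H}(1+r+\eta|y_0|)^2\bigr),\label{low}\\
e^{-C(1+r^2)}\le\PP(\bar Y_0>r)\le Ce^{-cr^2}.\label{tail}
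\end{gather}
\item[\rm(c)] The density $p$ of the absolutely continuous part of the law of $\bar Y_0$ is bounded below on compact sets.
\end{itemize}
\end{lemm}

\begin{proof}
(a) By Lemma \ref{apriori}(b), there is $r$ such that $y^-_1(B+r\psi)\ge y_1^+(B)$ with positive probability. On this event the order persists after time $1$. The increments of $B$ are ergodic, and the law of $B+r\psi$ is equivalent to that of $B$. Birkhoff's theorem thus gives $\E\arctan y_0^-(B)\ge\E\arctan y_0^+(B)$. Since $y^-\le y^+$, the two solutions coincide almost surely. For $-s$ large, the solution started from $y_0$ at time $s$ lies between those started from $\pm s^2$. This proves (a).

(b) Choose $m$ with $\PP(\osc(B;[0,1])\le m)\ge1/2$. Shift this event by $C(1+r+\eta|y_0|)\psi(\cdot/\eta)$. By Lemma \ref{apriori}(b), the shifted event is contained in $\{Y_\eta\ge y_0+r\}$, and Lemma \ref{gauss} gives \eqref{low}. The lower bound in \eqref{tail} follows in the same way, by shifting $\{\|B\|_0\le m\}$ by $C(1+r)\psi(\cdot+1)$. The upper bound follows from Lemmas \ref{apriori}(c) and \ref{gauss}(a).

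(c) Fix a compact interval $J_0$. Let $h=\psi(\cdot+1)$, and let $Z$ be the Gaussian variable associated with $h$ in the Appendix. Take $m$ so that $E=\{\|B\|_0\le m,\ |Z|\le m\}$ has probability at least $1/2$. There is a deterministic $r_0$ such that, on $E$, the image of $[-r_0,r_0]$ under $r\mapsto y_0^+(B+rh)$ contains $J_0$. This follows from Lemma \ref{apriori}(b) and its mirror image. By \eqref{var}, the map has a deterministic Lipschitz constant on $[-r_0,r_0]$. For every interval $J\subset J_0$ we therefore get
\[
c|J|\le\int_{-r_0}^{r_0}\PP\bigl(E,\ y_0^+(B+rh)\in J\bigr)\,dr\le C\,\PP(\bar Y_0\in J).
\]
The last step uses \eqref{cm} and $|Z|\le m$.
\end{proof}

\subsection{Passage through a high level when $H>1/2$}\label{high}

Assume $H>1/2$ and (O), and write $R=R_n$, $\ell=\ell_n$. By \eqref{gg}, for large $n$ we have $g'\circ F\ge cR/\ell$ on the intervals given by (O). So we can choose
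\[
w=c\,\ell,\qquad A=c'R/\ell
\]
such that every interval of length $Cw$ in $F([R,2R])$ contains an interval $[a_0,a_9]$ satisfying \eqref{band}. Put
\[
M=A^\theta,\qquad \tau=M/A,\qquad \eps=w^2e^{-M/2}.
\]
All statements below are for $R$ and $A$ sufficiently large. Since $R^2\tau$ is of order $RwM$, we then have
\begin{equation}\label{scales}
c\le w\le R,\qquad 6\le M\le R,\qquad A^{-1}\le\tau\le1,\qquad R^2\tau\ge\max(Rw,M).
\end{equation}

We need to place $[a_0,a_9]$ where a given tail function does not drop too fast. Let $G\le1$ be non-increasing and left-continuous. Suppose that $G(y_+)\ge e^{-C_0R^2}$ and $[y_+-\eta R,y_+]\subset F([R,2R])$, for fixed $C_0,\eta>0$. Let $y_*$ maximize
\[
\log G(y)+(2C_0/\eta)Ry,\qquad y\le y_+,
\]
and put $q=G(y_*)$. Then $y_*\ge y_+-\eta R/2$, and $G(y_*-r)\le qe^{(2C_0/\eta)Rr}$ for $r\ge0$. Choose $[a_0,a_9]\subset[y_*-Cw,y_*]$ satisfying \eqref{band}. We obtain $q\le G(a_9)$ and, for a fixed $K$,
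\begin{equation}\label{D}
q\ge e^{-KR^2},\qquad G(a_1-r)\le q\,e^{KR(r+w)}\quad(r\ge0).
\end{equation}

In the next two lemmas, $Y$ is either $\bar Y$ or the solution of \eqref{lam} with $y_0<a_0$ and $|y_0|\le KR$. In the second case we set $Y_s=y_0$ for $s<0$. We assume \eqref{D}. Constants may depend on $K$, but not on $t$.

The first lemma contains the essential use of $H>1/2$.

\begin{lemm}\label{affine}
Let $I=[t-8\tau,t]$, and let $S\subset(-\infty,t]$ be compact. If $\PP(\max_SY\ge y)\le G(y)$ for all $y$, then
\[
\PP\bigl(\max\nolimits_SY\ge a_1,\ B\text{ is not nearly affine on }I\bigr)\le qe^{-M}.
\]
\end{lemm}

\begin{proof}
\emph{Step 1: decomposition of the past.} Put $L_j=2^{j+3}\tau$ for $j\ge1$. Let $J_1=(t-L_1,t]$ and $J_j=(t-L_j,t-L_{j-1}]$ for $j\ge2$. Define
\[
B^j_s=c_H\int_{J_j}(s-r)_+^{H-1/2}\,dW_r,\qquad s\le t .
\]
This process vanishes before $t-L_j$. For $j\ge2$ it is smooth on $[t-L_j/4,t]$, which contains $I$. Put
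\[
\xi_j=L_j^{-H}\max_{s\le t}|B^j_s|+L_j^{2-H}\max_{[t-L_j/4,\,t]}|(B^j)''|,
\]
omitting the second term when $j=1$. By scaling, the law of $\xi_j$ does not depend on $t$ or $\tau$, and is the same for all $j\ge2$. Fernique's theorem gives $\PP(\xi_j\ge z)\le Ce^{-c_0z^2}$.

Let $D$ be the maximal distance on $I$ between $B$ and its chord. By \eqref{mvn}, each increment of $B$ on $I$ is the sum of the increments of the $B^j$. Hence
\[
D\le C\tau^2\sum_{j\ge1}L_j^{H-2}\xi_j .
\]
Put $z_j=K_1RL_j^{1/2}$, where $K_1\ge1$ is a constant fixed below. If $\xi_j<z_j$ for all $j$, then
\[
D\le CK_1R\tau^{H+1/2}\le CK_1w\,A^{1-(1-\theta)(H+1/2)}.
\]
The exponent of $A$ equals $-(2H-1)(3-2H)/8<0$, so $D\le w/10$. It remains to bound the probability that $\max_SY\ge a_1$ and $\xi_j\ge z_j$ for some $j$.

\emph{Step 2: resampling.} By Lemmas \ref{apriori} and \ref{gauss}(a), there is $K_0$ with $\PP(\max_{[t-1,t]}|Y|>K_0R)\le qe^{-R^2}$. Let
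\[
E=\{\max\nolimits_SY\ge a_1\}\cap\{\max\nolimits_{[t-1,t]}|Y|\le K_0R\}.
\]
Fix $j$ with $L_j\le1$. Replace the increments of $W$ on $J_j$ by an independent copy, and denote the resulting objects by $\tilde Y$ and $\tilde\xi_j$. Then $\tilde Y$ has the law of $Y$ and is independent of $\xi_j$, while $\tilde\xi_j$ is independent of $W$.

The two solutions agree up to time $t-L_j$. Since $|g(Y)-g(\tilde Y)|\le C(1+|Y|+|Y-\tilde Y|)$, Gronwall's lemma gives, on $E$,
\[
\sup_{s\le t}|Y_s-\tilde Y_s|\le C\bigl(RL_j+L_j^H(\xi_j+\tilde\xi_j)\bigr).
\]
Take a constant $m$ with $\PP(\tilde\xi_j\le m)\ge1/2$, and let $z\ge1$. On the event $E\cap\{z\le\xi_j<z+1\}\cap\{\tilde\xi_j\le m\}$, we have $\max_S\tilde Y\ge a_1-C(RL_j+L_j^Hz)$. The two independence properties and \eqref{D} yield
\[
\PP(E,\ z\le\xi_j<z+1)\le2\,\PP(\xi_j\ge z)\;q\exp\bigl(C(R^2L_j+RL_j^Hz+Rw)\bigr).
\]
For $z\ge z_j$ we have $Rw\le R^2L_j\le z^2/K_1^2$ and $RL_j^Hz\le z^2/K_1$. Take $K_1$ large and sum over $z=z_j,z_j+1,\dots$. This gives
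\[
\PP(E,\ \xi_j\ge z_j)\le Cq\,e^{-c_0z_j^2/2}.
\]
When $L_j>1$, the same bound follows directly from $z_j\ge K_1R$ and $q\ge e^{-KR^2}$. Finally, $z_j^2\ge2^jK_1^2M$ by \eqref{scales}. So the sum over $j$ is at most $qe^{-M}/2$ if $K_1$ is large enough.
\end{proof}

\begin{lemm}\label{linger}
Let $E_t$ be the event that $Y\in[a_0,a_4]$ throughout $[t,t+3\tau]$. Then
\[
\PP(E_t)\le(e^{C\eps}-1)\,\PP\bigl(Y\ge a_5\text{ on }[t+2\tau,t+3\tau]\bigr)+qe^{-M}.
\]
\end{lemm}

\begin{proof}
We may assume $\PP(E_t)\ge e^{-(K+1)R^2}$. For the solution started at time $0$, this forces $t\ge0$. Let $h=5we^{-M}\psi((\cdot-t)/\tau)$. Its Cameron--Martin norm satisfies
\[
R|h|_{\mathcal H}\le CRwe^{-M}\tau^{-H}\le Cw^2A^2e^{-M}\le\eps .
\]
By Lemma \ref{push}, every translate $E_t+kh$, $k=1,2,\dots$, is contained in the event $\{Y\ge a_5\text{ on }[t+2\tau,t+3\tau]\}$. In particular it is disjoint from $E_t$, and hence these translates are pairwise disjoint.

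If $\eps\le1$, Lemma \ref{gauss}(c) gives $\PP(E_t+kh)\ge c\,\PP(E_t)$ for $k\le1/\eps$, and we sum over these $k$. If $\eps>1$, it gives $\PP(E_t+h)\ge e^{-C\eps}\PP(E_t)$, because $\eps\le R^2$. Both cases imply the claim.
\end{proof}

For the solution started from $y_0$, let $\zeta$ be the hitting time of $a_1$. We call the passage \emph{regular} if $Y\ge a_3$ on $[\zeta+\tau,\zeta+2\tau]$. Let $\beta_t$ be the probability that $Y\ge a_3$ on some subinterval of $[0,t]$ of length $\tau$.

\begin{prop}\label{regular}
If \eqref{D} holds and $\PP(\max_{[0,t]}Y\ge y)\le G(y)$ for all $y$, then
\[
\PP(\zeta\le t,\ \text{the passage is not regular})\le(1+t/\tau)\bigl(2qe^{-M}+(e^{C\eps}-1)\beta_t\bigr).
\]
\end{prop}

\begin{proof}
Let $k\tau\le\zeta<(k+1)\tau$. Suppose that $B$ is nearly affine on $[(k-4)\tau,(k+4)\tau]$ and that $E_{(k-3)\tau}$ does not occur. Since $Y\le a_1$ before $\zeta$, we have $Y<a_0$ at some non-negative time in $[(k-3)\tau,k\tau]$. The passage is then regular by Proposition \ref{valve}(a). Apply Lemma \ref{affine} with $S=[0,\min(t,(k+4)\tau)]$, apply Lemma \ref{linger}, and sum over $0\le k\le t/\tau$.
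\end{proof}

\subsection{Lower bounds on path space}

\begin{proof}[Proof of Theorem \ref{t1}]
Here $y_0=F(R)$, and constants may depend on $T$. By Lemmas \ref{apriori}(a) and \ref{gauss}(a), there is $c_T>0$ such that, for large $R$,
\[
\PP\bigl(\max\nolimits_{[T/2,T]}Y\ge y_0\bigr)\le e^{-c_TR^2}.
\]
Let $G(y)=\PP(\max_{[0,T]}Y\ge y)$ and $0<\eta\le\min(T,1,1/\sigma_2)$. By \eqref{low}, $G(y_0+\eta R)\ge\exp(-C\eta^{2-2H}R^2)$ for $R\ge1/\eta$. Fix $\eta$ so small that this is at least $e^{-c_TR^2/2}$. Choose the levels as in Section \ref{high}, with $y_+=y_0+\eta R$. Then $a_0\ge y_0+\eta R/3$ and $q\ge e^{-c_TR^2/2}$.

Let $E'$ be the set of paths whose maximum on $[0,T]$ is at least $a_1$. Let $E\subset E'$ be the set of paths that are at least $a_3$ on some interval of length $\tau$. Their probabilities are $\alpha=G(a_1)\ge q$ and $\beta=\beta_T$. Since $g<0$ above $y_0$, reaching $a_1$ requires $\osc(B;[0,T])\ge\eta R/3$. Hence $\alpha\le1/8$ for large $R$.

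If $Y\in E'\setminus E$, then either $\zeta>T/2$ or the passage is not regular. By Proposition \ref{regular},
\[
\alpha-\beta\le qe^{-c_TR^2/2}+(1+T/\tau)\bigl(2qe^{-M}+(e^{C\eps}-1)\beta\bigr).
\]
The terms containing $q$ add up to at most $e^{-M/2}\alpha$. Using $1+N(e^u-1)\le e^{Nu}$ for $N\ge1$, we obtain
\[
\log(\alpha/\beta)\le2e^{-M/2}+C\eps/\tau\le Cw^2e^{-M/2}/\tau .
\]
In both metrics, the distance from $E$ to the complement of $E'$ is at least $w\sqrt\tau$. Proposition \ref{gaps}(a) shows that the $T_2$ constant is at least $c\tau^2e^{M/2}\ge e^{M/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We construct a smoothed version of the passage time, which has a large variance and a small gradient. Take $R=(\log T)^{2/\theta}$. As $\sigma$ is periodic, $w$ is a constant, $A$ is of order $R$, and $M$ is of order $(\log T)^2$. Constants do not depend on $T$.

\emph{Choice of the levels and times.} Let $G(t,y)=\PP(\max_{[0,t]}Y\ge y)$, which is upper semicontinuous. By \eqref{low}, $G(1,F(2R))\ge e^{-C_0R^2}$. Let $(t_*,y_*)$ maximize
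\[
\log G(t,y)+K_2Ry-K_2R^2t/T,\qquad 1\le t\le T,\quad y\le F(2R),
\]
and put $q=G(t_*,y_*)$. Compare with the point $(1,F(2R))$. For a large constant $K_2$, we find $t_*\le T/2$, $y_*\ge F(3R/2)$ and $q\ge e^{-C_0R^2}$. With $T'=t_*+T/R$, maximality also gives
\[
G(T',y_*-r)\le qe^{K_2R(r+1)},\qquad r\ge0 .
\]
Choose $[a_0,a_9]\subset[y_*-Cw,y_*]$ satisfying \eqref{band}. Then \eqref{D} holds for $G(T',\cdot)$, and
\[
q\le\PP(\zeta\le t_*)\le\PP(\zeta\le T')\le qe^{CR}.
\]
Divide $[t_*,T']$ into $\lceil R\rceil$ intervals of equal length $L\ge cT/R^2$. One of them, say $[t_1,t_1+L]$, satisfies
\[
\PP(\zeta\le t_1+L)\le C\alpha,\qquad\text{where }\alpha=\PP(\zeta\le t_1)\ge q .
\]
In particular $\beta_{t_1+L}\le C\alpha$, and Proposition \ref{regular} gives
\begin{equation}\label{irr}
\PP(\zeta\le t_1+L,\ \text{the passage is not regular})\le T^{-6}\alpha .
\end{equation}
Also $\PP(\zeta\le T)\le CTe^{-cR^2}\le1/2$, by Lemmas \ref{apriori}(a) and \ref{gauss}(a).

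\emph{The test function.} Put $\rho(y)=\psi((y-a_1)/w)$ and
\[
\Phi_u(\gamma)=\frac1\tau\int_0^u\rho(\gamma_s)\,ds,\qquad f(\gamma)=\frac2L\int_{t_1+L/2}^{t_1+L}\psi(\Phi_u(\gamma))\,du .
\]
The functions $\rho$ and $\psi$ have bounded first and second derivatives. So $f$ satisfies the hypothesis of Proposition \ref{gaps}(b) in both metrics, with
\[
\nabla f(\gamma)=\frac2{L\tau}\int_{t_1+L/2}^{t_1+L}\psi'(\Phi_u(\gamma))\,\rho'(\gamma)\1_{[0,u]}\,du .
\]
If $\zeta>t_1+L$, then $f(Y)=0$ and $\nabla f(Y)=0$. If $\zeta\le t_1$ and the passage is regular, then $f(Y)=1$. Therefore
\[
\Var f(Y)\ge\PP(f(Y)=0)\,\PP(f(Y)=1)\ge\alpha/4 .
\]

For a regular passage, only $u\in[\zeta,\zeta+2\tau]$ contributes to $\nabla f(Y)$. For such $u$, the function $\rho'(Y)\1_{[0,u]}$ is bounded and supported in $[\zeta,\zeta+2\tau]$. The $L^1$ and $L^2$ norms of $\nabla f(Y)$ are then at most $C/L$. For any path they are at most $CT/\tau$. With \eqref{irr}, we get $\E\|\nabla f(Y)\|^2\le C\alpha/L^2$ in either norm. By Proposition \ref{gaps}(b), the $T_2$ constant is at least $cL^2\ge cT^2(\log T)^{-8/\theta}$.
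\end{proof}

\subsection{$T_2(C)$ for the stationary law}

In this subsection $Y=\bar Y$, and $\mu$ is the law of $Y_0$.

\begin{proof}[Proof of Theorem \ref{t3}(b)]
Let $G(y)=\PP(Y_0\ge y)$. By \eqref{tail}, we can choose the levels as in Section \ref{high}, with $y_+=F(2R)$ and $\eta=1/\sigma_2$.

Call a time $t$ \emph{good} if $Y_t\in[a_1,a_2]$, $B$ is nearly affine on $[t-4\tau,t+4\tau]$, and $E_{t-3\tau}$ does not occur. Proposition \ref{valve} applies at a good time $t$. It shows that, during $[t-4\tau,t+4\tau]$, the process spends a time at least $\tau$ in $[a_3,\infty)$ and at most $6/A$ in $[a_1,a_2]$. In particular, the good times in any interval of length $4\tau$ have measure at most $6/A$. By stationarity,
\begin{align*}
\tau\,\PP(0\text{ is good})&\le\int_{-4\tau}^{4\tau}\PP(0\text{ is good},\ Y_u\ge a_3)\,du\\
&=\int_{-4\tau}^{4\tau}\PP(-u\text{ is good},\ Y_0\ge a_3)\,du\le\frac{12}A\,G(a_3).
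\end{align*}
Add the bounds of Lemma \ref{affine}, with $S=\{0\}$, and of Lemma \ref{linger}. Since $q\le G(a_2)$, we get
\begin{equation}\label{hole}
\mu([a_1,a_2])\le\bigl(12/M+2e^{-M}+e^{C\eps}-1\bigr)\,\mu([a_2,\infty)).
\end{equation}
Proposition \ref{gaps}(a), applied to $[a_2,\infty)\subset[a_1,\infty)$, now gives
\[
w^2\le C\Lambda(\mu)\bigl(1/M+w^2e^{-M/2}\bigr).
\]
As $w\ge c$ and $M\to\infty$, this forces $\Lambda(\mu)=\infty$.

If $\ell\le R^{1-\delta}$, then $M\ge cR^{\delta\theta}$ and $\eps\to0$. The function $f=\psi((\cdot-a_1)/w)$ has $\Var_\mu f\ge G(a_2)/2$, whereas $\int|f'|^2d\mu=o(G(a_2))$ by \eqref{hole}. So the Poincar\'e inequality fails.
\end{proof}

For the positive results we use Gozlan's theorem \cite{G12}. A law on $\R$ satisfies $T_2$ if and only if it satisfies the Poincar\'e inequality and the non-decreasing map $V$ sending the two-sided exponential law to it obeys $|V(u)-V(v)|^2\le C(1+|u-v|)$.

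From now on let $G(y)=\PP(Y_0>y)$, so that $p=-G'$ almost everywhere, and let $m$ be the median. It suffices to prove
\begin{equation}\label{goal}
p(y)\ge cG(y)\ \text{ a.e.},\qquad G(y+r)\le Ce^{-cr^2}G(y)\qquad(y\ge m,\ r\ge0),
\end{equation}
together with the mirror estimates for the left tail. Indeed, the first estimate bounds $G(y)\int_m^ydz/p(z)$, which is Muckenhoupt's condition for the Poincar\'e inequality \cite{Mu}. The second gives the bound on $V$. Conditions (A1), (A2) and (S) are invariant under reflection, so we only treat the right tail. By Lemma \ref{stat}(c), the first estimate needs proof only for large $y$.

Both proofs apply a Gaussian integration by parts to the following consequence of stationarity.

\begin{lemm}\label{force}
There is $t_0\in(0,1]$ such that, for all large $y$ and $0<t\le t_0$,
\[
\E\bigl[(B_0-B_{-t})\1_{\{Y_0>y\}}\bigr]\ge c\,y\,t\,G(y).
\]
\end{lemm}

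\begin{proof}
By stationarity and convexity,
\[
0=\E\bigl[(Y_0-y)_+-(Y_{-t}-y)_+\bigr]\le\E\Bigl[\1_{\{Y_0>y\}}\Bigl(B_0-B_{-t}+\int_{-t}^0g(Y_s)\,ds\Bigr)\Bigr].
\]
For large $y$ we have $g\le-cy$ on $[y/2,\infty)$. Suppose that $Y_0>y$ and $\osc(B;[-t_0,0])\le y/4$. Then $Y>y/2$ on $[-t_0,0]$, because after a last visit to $y/2$ the process could rise by at most $y/4$. By \eqref{tail} and Lemma \ref{gauss}(a), if $t_0$ is small, the oscillation exceeds $y/4$ with probability at most $G(y)^4$. By the Cauchy--Schwarz inequality, that event contributes at most $CtG(y)^2$ to the drift term. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(a)]
In \eqref{mvn}, write $B_0-B_{-t_0}=Z+Z'$, where $Z$ is the integral over $(-L,0]$. The variance of $Z'$ tends to $0$ as $L\to\infty$. By Lemma \ref{gauss}(b) and \eqref{tail},
\[
|\E[Z'\1_{\{Y_0>y\}}]|\le C(\Var Z')^{1/2}\,yG(y)\qquad(y\ge1).
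\]
So for a fixed large $L$, Lemma \ref{force} gives $\E[Z\1_{\{Y_0>y\}}]\ge cyG(y)$ for large $y$.

Let $h_s=\E[B_sZ]$. This function is constant before $-L$. Since $H>1/2$, the kernels in \eqref{mvn} are non-negative, and $h$ is absolutely continuous and non-decreasing on $[-L,0]$. By (S) and \eqref{var}, $y_0^+(B+rh)\le Y_0+Cr$ for $r>0$. Formula \eqref{cm} then yields
\[
\E\bigl[\1_{\{Y_0>y\}}e^{rZ-r^2\E Z^2/2}\bigr]\le G(y-Cr).
\]
There is equality at $r=0$. Differentiating there gives $p(y)\ge cyG(y)$ for almost every large $y$. Since $\log G(y)-\log G(y+r)\ge\int_y^{y+r}p/G$, both estimates in \eqref{goal} follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $y$ be large and $1/y\le t\le t_0$. Put $Z=B_0-B_{-t}$, $v=t^{2H}$ and
\[
h_s=\E[B_sZ]=\tfrac12\bigl(|s+t|^{2H}-|s|^{2H}-t^{2H}\bigr).
\]
On $[-t,0]$, the function $h$ is increasing, with total increase $v$. Also $\|h\|_0\le Cv$. Because $H\le1/2$, $h$ is \emph{non-increasing} on $(-\infty,-t]$. By monotonicity of the flow,
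\begin{equation}\label{sign}
y^+_{-t}(B+rh)\le Y_{-t}\le y^+_{-t}(B-rh),\qquad r\ge0 .
\end{equation}
Thus any instability before time $-t$ acts in a favorable direction. Fix $K$ such that $\PP(\|B\|_0>Ky-1)\le G(y)^4$ for large $y$.

\emph{The first estimate in \eqref{goal}.} Take $t=1/y$ and $\chi(\omega)=1-\psi(\|\omega\|_0-Ky)$. Let $r>0$ be small. If $\chi(B+rh)>0$, the solutions driven by $B$ and by $B+rh$ are both bounded by $Cy$ on $[-1,0]$. In \eqref{var} we then have $\int_{-t}^0|k|\le C$, and \eqref{sign} gives $y_0^+(B+rh)\le Y_0+Crv$. Moreover, $\E|\chi(B+rh)-\chi(B)|\le CrG(y)^4$. By \eqref{cm},
\[
\E\bigl[\1_{\{Y_0>y\}}\chi(B)\bigl(e^{rZ-r^2v/2}-1\bigr)\bigr]\le G(y-Crv)-G(y)+CrG(y)^4 .
\]
Divide by $r$ and let $r\to0$. By Lemma \ref{force} and the Cauchy--Schwarz inequality, the limit of the left side is at least $cG(y)-CG(y)^2$. Hence $p(y)\ge cy^{2H}G(y)$ for almost every large $y$.

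\emph{The second estimate in \eqref{goal}.} Now let $t\in[1/y,t_0]$ be arbitrary, and put $E=\{Y_0>y,\ \|B\|_0\le Ky\}$. Then $\PP(E)\ge G(y)/2$. As above, $\E[Z\mid E]\ge u:=c_1yt$ for some $c_1>0$. By \eqref{cm} and Jensen's inequality,
\[
\PP\bigl(E-(u/v)h\bigr)=\E\bigl[\1_E\,e^{uZ/v-u^2/(2v)}\bigr]\ge\tfrac12G(y)\,e^{u^2/2}.
\]
On $E$, the solutions driven by $B$ and by $B-(u/v)h$ are bounded by $Cy$ on $[-1,0]$, and so are their drifts. With \eqref{sign}, this gives $y_0^+(B-(u/v)h)>y-C_1yt$. Writing $r=C_1yt$, we have proved
\[
G(y)\le2e^{-cr^2}G(y-r)\qquad\text{for }C_1\le r\le C_1t_0y .
\]
After a change of constants, the monotonicity of $G$ extends this to all $0\le r\le y-m$. For bounded $y\ge m$ the extended estimate is trivial. This proves \eqref{goal}.
\end{proof}

\section{A remark on the link between gaps and $T_2(C)$}\label{gap}

The bounds in this section do not involve the equation. The first is a local form of Marton's argument \cite{Ma}: it compares a small set with a neighborhood, through the ratio of their masses alone. The second is the linearization of Otto and Villani \cite{OV}.

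\begin{prop}\label{gaps}
Let $\mu\in T_2(\Lambda)$ on a separable metric space.
\begin{itemize}
\item[\rm(a)] Let $E\subset E'$ satisfy $0<\mu(E)\le\mu(E')\le1/8$. If $E$ is at distance at least $r$ from the complement of $E'$, then
\[
r^2\le16\,\Lambda\log\bigl(\mu(E')/\mu(E)\bigr).
\]
\item[\rm(b)] Suppose that the space is normed. Let $f$ be bounded, with
\[
|f(\gamma')-f(\gamma)-\langle\nabla f(\gamma),\gamma'-\gamma\rangle|\le C_f\|\gamma'-\gamma\|^2 .
\]
Then $\Var_\mu f\le2\Lambda\int\|\nabla f\|_*^2\,d\mu$, where $\|\cdot\|_*$ is the dual norm.
\end{itemize}
\end{prop}

\begin{proof}
(a) Put $\beta=\mu(E)$ and take $\mu(E')-\beta<\delta\le1/8$. Let $m=2\delta/(1-\beta)$, and let $\nu$ have density $\varrho=1-m+(m/\beta)\1_E$ with respect to $\mu$. Then $\nu(E)=\beta+2\delta>\mu(E')+\delta$. Any coupling must bring a mass $\delta$ into $E$ from outside $E'$, so $W_2(\mu,\nu)^2\ge r^2\delta$. Since $\int\log\varrho\,d\mu\le0$ and $m/(1-m)\le4\delta$,
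\[
\mathbf H(\nu|\mu)\le\int(\varrho-1)\log\varrho\,d\mu=2\delta\log\Bigl(1+\frac m{\beta(1-m)}\Bigr)\le8\delta\log\Bigl(1+\frac\delta\beta\Bigr).
\]
Apply $T_2(\Lambda)$ and let $\delta$ decrease to $\mu(E')-\beta$.

(b) Center $f$, and take $\nu=(1+sf)\mu$ with $s>0$ small. Then $\mathbf H(\nu|\mu)\le s^2\Var_\mu f$, and
\[
s\Var_\mu f=\int f\,d(\nu-\mu)\le\Bigl(\int\|\nabla f\|_*^2\,d\mu\Bigr)^{1/2}W_2(\mu,\nu)+C_fW_2(\mu,\nu)^2 .
\]
Apply $T_2(\Lambda)$, divide by $s$ and let $s\to0$.
\end{proof}

\section*{Appendix: Fernique and Cameron--Martin estimates}

Let $Z$ be a centered variable that is jointly Gaussian with $B$, and let $h_s=\E[B_sZ]$. The Cameron--Martin formula \cite{Bo} states that, for bounded measurable $\Phi$,
\begin{equation}\label{cm}
\E\,\Phi(B+h)=\E\bigl[\Phi(B)\,e^{Z-\E Z^2/2}\bigr].
\end{equation}
These functions $h$, taken up to additive constants, form the Cameron--Martin space $\mathcal H$. Each $h\in\mathcal H$ is associated with a unique $Z$ in the closed linear span of $B$, and $|h|_{\mathcal H}^2=\E Z^2$.

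\begin{lemm}\label{gauss}
Let $H\in(0,1)$, and let $E$ be a set of paths with $\PP(E)>0$.
\begin{itemize}
\item[\rm(a)] $\PP(\osc(B;[s,s+\tau])>r)\le Ce^{-cr^2/\tau^{2H}}$ and $\PP(\|B\|_t>r)\le Ce^{-cr^2}$.
\item[\rm(b)] For a centered Gaussian variable $Z$, $\ \E[Z\mid E]^2\le2\,\E Z^2\,\log(1/\PP(E))$.
\item[\rm(c)] For $h\in\mathcal H$, $\ \PP(E+h)\ge\PP(E)\exp\bigl(-|h|_{\mathcal H}\sqrt{2\log(1/\PP(E))}-|h|_{\mathcal H}^2/2\bigr)$.
\item[\rm(d)] The function $\psi((\cdot-t)/\tau)$ belongs to $\mathcal H$ and has norm $C\tau^{-H}$.
\end{itemize}
\end{lemm}

\begin{proof}
The first bound in (a) is Fernique's theorem combined with scaling. The second follows by summing over unit intervals.

For (b), Jensen's inequality gives $\exp(s\,\E[Z\mid E])\le\exp(s^2\E Z^2/2)/\PP(E)$, and we optimize over $s\in\R$.

For (c), \eqref{cm} gives $\PP(E+h)=\E[\1_E\,e^{-Z-\E Z^2/2}]$. Now use Jensen's inequality and (b).

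For (d), the spectral representation of $B$ gives $|h|^2_{\mathcal H}=c\int|\widehat{h'}(\xi)|^2|\xi|^{2H-1}d\xi$. This is finite when $h'$ is smooth with compact support, and the value follows by scaling.
\end{proof}

\end{document}
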